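# Space-time quasi-periodic solutions with arbitrarily many frequencies to nonlinear Schrödinger equations on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small superposition of $b$ plane waves continues to a smooth global solution of the nonlinear Schrödinger equation on $\mathbb R^d$, for all wave vectors outside a set of small measure. The number $b$, the dimension $d$ and the analytic nonlinearity are arbitrary. The solutions have infinite energy and are quasi-periodic, with $b$ independent frequencies in space and $b$ in time. This extends a theorem of W.-M. Wang, which treats two frequencies on the line. The main tool is a semi-algebraic lemma that eliminates multiple resonances when the phase space is not compact.

**Contents**

1. Introduction to the Theorem
2. Linear estimates in $(\theta,\phi)$
3. Nonlinear analysis – proof of the Theorem

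## 1. Introduction to the Theorem

We study the nonlinear Schrödinger equation (NLS)
$$i\partial_tu=-\Delta u+f(|u|^2)u,\qquad (t,x)\in\mathbb R\times\mathbb R^d.\tag{1.1}$$
Here $f$ is real-valued and analytic near $0$, and $f(s)=O(s^p)$ for an integer $p\ge1$. The model cases are $f(s)=\pm s^p$.

Given wave vectors $k=(k_1,\dots,k_b)\in(\mathbb R^d)^b$, write $n\cdot k=\sum n_jk_j\in\mathbb R^d$. We look for solutions
$$u(t,x)=\sum_{n\in\mathbb Z^b,\ n_1+\dots+n_b=1}\mathfrak a(n)\,e^{i(n\cdot k)\cdot x-i(n\cdot\Omega)t},\tag{A}$$
in which the frequencies $\Omega\in\mathbb R^b$ and the real coefficients $\mathfrak a(n)$ are unknown. Let $e_j$ denote the standard basis vectors.

**Theorem.** *Let $d\ge1$ and $b\ge2$, let $\mathcal K\subset(\mathbb R^d)^b$ be a cube, and let $\epsilon,a_*\in(0,1)$. There are $\delta_0,C>0$ with the following property. For every $\delta\in(0,\delta_0)$ and every $a\in[a_*,1]^b$, there is a compact set $\mathcal G\subset\mathcal K$ with*
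$$\operatorname{meas}\mathcal G\ge(1-\epsilon)\operatorname{meas}\mathcal K,\tag{1.2}$$
*and a map $\Omega:\mathcal K\to\mathbb R^b$ with*
$$\sup\big|\Omega_j-|k_j|^2\big|+\operatorname{Lip}\big(\Omega_j-|k_j|^2\big)\le C\delta^{2p},\qquad 1\le j\le b,\tag{1.3}$$
*such that for every $k\in\mathcal G$ equation (1.1) has a smooth solution (A) satisfying*
$$\mathfrak a(e_j)=\delta a_j,\qquad\sum_{n\ne e_1,\dots,e_b}|\mathfrak a(n)|\,e^{|n|^{1/2}/b}\le C\delta^{2p+1}.\tag{1.4}$$
*For $k\in\mathcal G$, the vectors $k_1,\dots,k_b$ are rationally independent, and so are $\Omega_1,\dots,\Omega_b$.*

In particular, $u$ stays within $C\delta^{2p+1}$ of $\delta\sum_ja_je^{i(k_j\cdot x-\Omega_jt)}$ on all of $\mathbb R\times\mathbb R^d$.

*Remark.* Multiplying $\mathfrak a(n)$ by $e^{in\cdot\vartheta}$, $\vartheta\in\mathbb R^b$, gives another solution. The $b$ waves may therefore have arbitrary phases.

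**Corollary.** *Fix $a\in(0,1]^b$. There is a sequence $\delta_i\to0$ such that, for almost every $k\in(\mathbb R^d)^b$ and all sufficiently large $i$, equation (1.1) has a solution (A) with $\mathfrak a(e_j)=\delta_ia_j$ and $\sum_{n\neq e_1,\dots,e_b}|\mathfrak a(n)|\le\delta_i^2$.*

*Proof.* Apply the Theorem on $[-i,i]^{db}$, with excised measure at most $2^{-i}$ and with $\delta_i<\min(\delta_0,1/C,1/i)$. Then use the Borel–Cantelli lemma. ∎

### 1.1 Some background

Much is known about non-decaying solutions in the integrable case $d=1$, $f(s)=\pm s$. The finite-gap method gives quasi-periodic solutions [BBEIM]. Small analytic Diophantine data for the defocusing equation evolve almost periodically in time [FLLZ]. Global well-posedness without decay was recently proved in [K] and [KWXZ]. All of these results use the Lax pair.

Without integrability, the Cauchy theory for quasi-periodic data is local, or holds on finite time scales set by the size of the nonlinearity [O1], [DSS], [DLX], [X]. It is global for a class of limit-periodic data [O2]. Time quasi-periodic solutions with many frequencies are known on tori [W3], [PP] and on the lattice with a quasi-periodic potential [SW].

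The closest results are two theorems of Wang. In [W2] she constructs standing waves on $\mathbb R^d$ that are quasi-periodic in space and have one frequency in time. In [W1] she treats $d=1$, $b=2$, $f(s)=s^p$, with $k_j=h_j\cdot\lambda+m$ and $h_j\in\mathbb Z^2$. We know of no earlier construction of space quasi-periodic solutions to the non-integrable equation with an arbitrary number of frequencies in time.

### 1.2 About the Theorem

The restriction to two time frequencies is attributed in [W1] to a shortage of parameters of order one. In (A) each wave brings its own parameter $k_j$, and we show that these suffice. The amplitudes stay fixed, and no twist condition is needed.

The small divisors are close to $\sum n_j|k_j|^2-|n\cdot k|^2$. If $b\le d+1$ and the differences $k_j-k_b$ are linearly independent, these tend to $-\infty$, and $|u|$ is periodic in $x$. The substance of the Theorem is thus the case $b\ge d+2$, where the quadratic part of the divisors is degenerate. By (1.4), the spatial frequencies of $|u|^2$ then generate a group of rank $b-1>d$, so $|u|$ has no full lattice of spatial periods.

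Our $\delta_0$ depends on $a_*$, whereas [W1] is stated for all small amplitudes. For $b=2$ this dependence is removed in the Remark in sect. 2.1.

### 1.3 The method and its sources

We use the Newton scheme of Craig–Wayne and Bourgain [CW], [B1], [B2]. As in [W1], the linearized operator is embedded in a family depending on a phase $(\theta,\phi)$. Bounded phases are treated by semi-algebraic geometry, and large phases by eigenvalue variation.

For large phases and $d\geq2$ we also need a bound on chains of singular sites. Lemma 2.1 adapts Bourgain's separation argument for tori [B2, Chap. 19]. For bounded phases we find a shell without resonances and apply Cartan's estimate. This strategy comes from [BGS], [B3], [JLS].

In [B3] the shell is produced by Lemmas 1.18 and 1.20, which concern shifts on a torus. Variants appear in [KPS] and [Sh]. Here the shifts are unbounded and nonlinear in the parameters, and there are fewer parameters than frequencies. Lemma 2.4 is a substitute suited to this situation. Its proof uses only semi-algebraic selection and linear algebra.

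We also replace Green's functions of boxes by finitely supported approximate inverses, which avoids boundary geometry. One-sided inverses are used in a related way in [BB].

*Organization.* Sect. 2 contains the linear analysis, summarized in the Main Lemma. Sect. 3 carries out the Newton iteration.

## 2. Linear estimates in $(\theta,\phi)$

### 2.1 The Lyapunov–Schmidt decomposition

Put $\nu=b-1$. If $v$ solves (1.1), so does $e^{i(k_b\cdot x-|k_b|^2t)}v(t,x-2k_bt)$. Replacing $k_j$ by $k_j-k_b$, we may therefore assume $k_b=0$.

Until sect. 3.4, $k=(k_1,\dots,k_\nu)$ lies in a fixed cube $\mathcal K'=[-K,K)^{d\nu}$ with $K\in\mathbb N$. For $n\in\mathbb Z^\nu$, $|n|$ is the sup norm, and $\Lambda_N=\{|n|\le N\}$. Other vectors carry the Euclidean norm. We write
$$v=\delta e^{-iMt}\sum_{n\in\mathbb Z^\nu}u(n)e^{i(n\cdot k)\cdot x-i(n\cdot\omega)t},\qquad u(n)\in\mathbb R,$$
and set $\check u(n)=u(-n)$. Equation (1.1) becomes
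$$F(u,M,\omega)(n):=(M+n\cdot\omega-|n\cdot k|^2)u(n)-\mathcal N(u)(n)=0,\tag{2.1}$$
where $\mathcal N(u)=f(\delta^2u*\check u)*u$ and the power series of $f$ is evaluated in the convolution algebra.

For a subadditive weight $w$ put $\|u\|_w=\sum|u(n)|e^{w(n)}$. We write $\|\cdot\|$ when $w=0$, and $\|\cdot\|_{[\alpha]}$ when $w=\alpha|n|^{1/2}$. The same symbols denote the induced operator norms, which are computed column by column. The operator norm on $\ell^2$ is $\|\cdot\|_{\rm Op}$. On bounded sets for $\|\cdot\|_{[\alpha]}$, the map $\mathcal N$ is holomorphic, and it and its first two derivatives are $O(\delta^{2p})$.

Let $\mathcal S=\{0,e_1,\dots,e_\nu\}$. The linear solution is $X^{(0)}=(u^{(0)},0,\omega^{(0)})$, where $\omega_j^{(0)}=|k_j|^2$ and $u^{(0)}$ is supported on $\mathcal S$, with $u^{(0)}(e_j)=a_j$ and $u^{(0)}(0)=a_b$. We keep $u=u^{(0)}$ on $\mathcal S$. The equations on $\mathcal S$ (the $Q$-equations) serve to determine $(M,\omega)$. The others (the $P$-equations) determine $u$ off $\mathcal S$.

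*Remark (two waves).* For $b=2$ the solutions are classical periodic travelling waves, and the following argument works for all $|k|\ge\gamma>0$. If $|M|,\ |\omega-|k|^2|\le\gamma^2/4$, then for $n\ne0,1$ the divisor $M+n(\omega-|k|^2)-n(n-1)|k|^2$ has modulus at least $\gamma^2$. The contraction principle solves the $P$-equations, analytically in $(a,M,\omega,k)$ for $a$ near $[-1,1]^2$.

The symmetries $u(n)\mapsto\pm(-1)^nu(n)$ show that $\mathcal N(u)(1)$ is odd in $a_1$ and $\mathcal N(u)(0)$ is odd in $a_2$. After division by $a_1$ and $a_2$, the $Q$-equations remain analytic, and a second contraction solves them. So for $b=2$ the Theorem holds uniformly in $a\in(0,1]^2$.

### 2.2 The linearized operator and the Diophantine conditions

We have $\mathcal N'(u)h=V_1*h+V_2*\check h$, where
$$V_2=\delta^2f'(\delta^2u*\check u)*u*u,\qquad V_1=f(\delta^2u*\check u)+\delta^2f'(\delta^2u*\check u)*u*\check u=\check V_1.$$
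We work on the doubled lattice of sites $x=(n,\pm)$, with unit vectors $\mathbf 1_x$. Supports and distances refer to $n$. For $z=(\theta,\phi)\in\mathbb R\times\mathbb R^d$ define
$$T(z)=\operatorname{diag}D_\pm(z+Wn)+H,\qquad D_\pm(\theta,\phi)=\pm\theta-|\phi|^2,\qquad Wn=(n\cdot\omega,\ n\cdot k),\tag{2.2}$$
where
$$H=H(u,M)=M-\begin{pmatrix}V_1*&V_2*\\ \check V_2*&V_1*\end{pmatrix}.$$
Direct substitution gives, for $g=(g_+,g_-)$,
$$\partial_uF\,(g_++\check g_-)=(T(0)g)_++\big((T(0)g)_-\big)^{\vee}.\tag{2.3}$$
Translating the lattice by $n$ turns $T(z)$ into $T(z+Wn)$. We write $T_N(z)$ for the restriction of $T(z)$ to $\Lambda_N\times\{\pm\}$.

For the rest of sect. 2 we forget where $H$ comes from. A **datum** at $k$ is a pair $(\omega,H)$, where $|\omega-\omega^{(0)}(k)|\le1$ and $H$ is a real symmetric convolution matrix with $\|H\|_{[1]}\le1/2$.

For $\gamma\in(0,1)$, let $DC$ be the set of $k\in\mathcal K'$ such that
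$$|(v_1\cdot k)\wedge\dots\wedge(v_s\cdot k)|\ge\gamma h^{-\kappa}\tag{D1}$$
for all $h\geq 1$, all $s\le d$ and all linearly independent $v_1,\dots,v_s\in\Lambda_h$, and such that
$$\big|n\cdot\omega^{(0)}-|n\cdot k|^2\big|\ge\gamma|n|^{-\kappa}\qquad(n\notin\mathcal S).\tag{D2}$$

The squares of the left sides are nonzero polynomials in $k$ with integer coefficients and bounded degree. For (D2), note that the coefficients $n_j-n_j^2$ and $n_in_j$ all vanish only when $n\in\mathcal S$. For such polynomials the sublevel sets at height $t$ in $\mathcal K'$ have measure at most $Ct^c$, uniformly. Hence, for a suitable $\kappa=\kappa(d,\nu)$,
$$\operatorname{meas}(\mathcal K'\setminus DC)\le C\gamma^c.\tag{2.4}$$
We fix $\gamma$. Constants and the word "large" may depend on $d,\nu,K,\gamma$. All exponents depend only on $d$ and $\nu$.

**Lemma 2.1.** *There is $C_1\ge1$ such that the following holds for $k\in DC$, any datum, either sign and all large integers $G$. If $n_0,\dots,n_J$ are distinct and*
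$$|n_{i+1}-n_i|\le G,\qquad|D_\pm(z+Wn_i)|\le1,\qquad|\phi+n_i\cdot k|\ge G^{C_1},$$
*then $J\le G^{C_1}$.*

*Proof.* Let $J_s=G^{m^s}$, with $m$ a large integer, and suppose $J\ge J_\nu$. For an interval $I$ of indices, put $V(I)=\operatorname{span}\{n_i-n_j:i,j\in I\}$.

There are $s\in[1,\nu]$ and an interval $I$ of $J_s$ steps such that $V(I')=V(I)=:V$ for every subinterval $I'$ of $J_{s-1}$ steps. Otherwise we would obtain $\nu+1$ strictly nested nonzero subspaces of $\mathbb R^\nu$.

Put $h=GJ_{s-1}\le J_{s-1}^2$, $e=\dim V$ and $\phi_i=\phi+n_i\cdot k$. For each $i\in I$, the space $V$ has a basis $v_1,\dots,v_e\in\Lambda_h$ of vectors of the form $n_j-n_i$. Subtracting the values of $D_\pm$ at $n_j$ and $n_i$ gives $|\phi_i\cdot(v_l\cdot k)|\le Ch^2$.

By (D1), the vectors $v_l\cdot k$, $l\le\min(e,d)$, form a basis of $V\cdot k$ whose least singular value is at least $h^{-C}$. Therefore the orthogonal projection of $\phi_i$ onto $V\cdot k$ has length at most $h^C$.

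If $e\ge d$, this says $|\phi_i|\le h^C$, which is impossible when $C_1>2Cm^\nu$. If $e<d$, then $\phi_i-\phi_j=(n_i-n_j)\cdot k$ lies in $V\cdot k$ and has length at most $2h^C$. The bound on the singular value then gives $|n_i-n_j|\le h^{C'}$ for all $i,j\in I$. Thus $J_s\le(3h^{C'})^\nu$, which is false for $m$ large. ∎

### 2.3 Local inverses and the initial scales

Fix the exponents
$$\sigma=\frac1{8(C_1+2)},\quad q=30\nu^2,\quad c_0=\frac{\sigma}{8\nu q^{d+2}},\quad\tau=\frac{c_0\sigma}4,\quad A=\lceil2/\tau\rceil.$$

**Definition.** A phase $z$ is *$(N,Y,Y')$-solvable* if for each sign there is a real vector $g$ supported in $\Lambda_N$ with
$$\|g\|\le Y,\qquad\|T(z)g-\mathbf 1_{0,\pm}\|\le Y'.$$
It is **$N$-good** if it is $(N,e^{N^\sigma},N^{-2\nu})$-solvable, and **$N$-fair** if it is $(N,e^{2N^\sigma},\frac1{10})$-solvable.

For large $N$, good implies fair. An $N$-fair phase is $N'$-fair for all $N'\ge N$. The estimate to be proved by induction is
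$$\operatorname{meas}\{\theta\in\mathbb R:(\theta,\phi)\text{ is not }N\text{-good}\}\le e^{-N^\tau}\quad\text{for every }\phi\in\mathbb R^d.\tag{LD$_N$}$$

**Lemma A.** *There is $N_*$ such that $({\rm LD}_N)$ holds for $N_*\le N\le N_0$ whenever $\|H\|\le N_0^{-2\nu}e^{-N_0^\sigma}$.*

*Proof.* Outside a set of $\theta$ of measure $4e^{-N^\sigma}$, both $|D_\pm(z)|$ are at least $e^{-N^\sigma}$. Take $g=\mathbf 1_{0,\pm}/D_\pm(z)$. ∎

The next lemma upgrades fairness to a weighted estimate.

**Lemma 2.2.** *Let $\ell$ be large, $1\le\alpha\le2$, $\|H\|_{[\alpha]}\le1/2$ and $0<\alpha'\le\alpha-\ell^{-1/4}$. Put*
$$w(n)=\min\big(|n|/(10\ell),\ \alpha'|n|^{1/2}\big).$$
*Then $w$ is subadditive and $\alpha'|n|^{1/2}\le w(n)+10\ell$. If $g$ is as in the definition of $\ell$-fair, then*
$$\|g\|_w\le2\|g\|,\qquad\|T(z)g-\mathbf 1_{0,\pm}\|_w\le1/5.$$

*Proof.* The weight is a concave increasing function of $|n|$ that vanishes at $0$, and $2t^{1/2}-t/(10\ell)\le10\ell$ for $t\ge0$. On $\Lambda_{2\ell}$ we have $w\le1/5$. This gives the bound on $g$, and shows that $\Lambda_{2\ell}$ contributes at most $e^{1/5}/10$ to the norm of the residual.

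Outside $\Lambda_{2\ell}$ the residual equals $Hg$, and only entries of $H$ at distance at least $\ell$ from the diagonal occur. Their contribution is at most $e^{2\ell^\sigma-\ell^{1/4}}$. ∎

By translation and subadditivity, if $z+Wn$ is $\ell$-fair and $x=(n,\pm)$, there is $g_x$ supported in $n+\Lambda_\ell$ with
$$\|g_x\|_w\le2e^{2\ell^\sigma}e^{w(n)},\qquad\|T(z)g_x-\mathbf 1_x\|_w\le\tfrac15e^{w(n)}.\tag{2.5}$$

### 2.4 The estimates for large phases

Let $Z_N=\{|\theta|\le N^6,\ |\phi|\le N^2\}$. A singular matrix is regarded as having an inverse of infinite norm.

**Lemma B.** *Let $k\in DC$ and let $N$ be large. For every datum the following hold.*

(a) *If $|\phi|\le N^2$ and $|\theta|>N^6$, then $\|T_N(z)^{-1}\|_{\rm Op}\le1$.*

(b) *If $|\phi|>N^2$, then $\|T_N(z)^{-1}\|_{\rm Op}\le e^{N^\sigma/2}$ outside a set of $\theta$ of measure at most $e^{-N^\sigma/3}$.*

(c) *If $z\notin Z_N$ and $\|T_N(z)^{-1}\|_{\rm Op}\le e^{N^\sigma/2}$, then $z$ is $(N,e^{N^\sigma},e^{-N^\sigma})$-solvable.*

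*Proof.* (a) All the entries $D_\pm(z+Wn)$, $n\in\Lambda_N$, have modulus at least $2$, while $\|H\|_{\rm Op}\le1/2$.

(b) For $\theta\ge0$ we have $D_-(z+Wn)\le-N^4/5$ on $\Lambda_N$. So a unit eigenvector $\psi$ of $T_N$ with eigenvalue in $[-1,1]$ satisfies $\|\psi_-\|_{\ell^2}\le CN^{-4}$. An analytic eigenvalue branch therefore has $\theta$-derivative
$$\|\psi_+\|_{\ell^2}^2-\|\psi_-\|_{\ell^2}^2\ge1/2$$
whenever it lies in $[-1,1]$. For $t<1$, each branch lies in $[-t,t]$ on at most one interval of $\theta\ge0$, of length at most $4t$. The case $\theta\le0$ is symmetric. Take $t=e^{-N^\sigma/2}$ and sum over the branches.

(c) Call $n\in\Lambda_N$ singular if $|D_\pm(z+Wn)|\le1$ for some sign. In the situation of (a) there are no singular points. Otherwise $|\phi+n\cdot k|\ge N^2/2$ on $\Lambda_N$, and the sign in question is always that of $\theta$.

Let $G=\lceil N^{4\sigma}\rceil$. Let $\mathcal C$ consist of $0$ and of all points that can be reached from $0$ through singular points by steps of length at most $4G$. By Lemma 2.1, $\mathcal C$ has diameter at most $C(4G)^{C_1+2}\le CN^{1/2}$. Hence the buffer
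$$\mathcal B=\{n:0<\operatorname{dist}(n,\mathcal C)\le4G\}$$
lies in $\Lambda_N$, and it contains no singular point.

Put $g^0=T_N(z)^{-1}\mathbf 1_{0,\pm}$, so that $\|g^0\|\le e^{N^\sigma}$. At sites over $\mathcal B$ we have $|g^0|\le|Hg^0|$. Let $\varrho(n)=\operatorname{dist}(n,\mathbb Z^\nu\setminus\mathcal B)$. Since $\|H\|_{[1]}\le1/2$,
$$\sum|g^0|e^{\sqrt\varrho}\le\|g^0\|+\tfrac12\sum|g^0|e^{\sqrt\varrho},\qquad\text{and so}\qquad\sum|g^0|e^{\sqrt\varrho}\le2\|g^0\|.$$

Let $\chi$ be the indicator function of $\{\operatorname{dist}(\cdot,\mathcal C)\le2G\}$, and put $g=\chi g^0$. Then $T(z)g-\mathbf 1_{0,\pm}=[H,\chi]g^0$. A nonzero entry $[H,\chi](x,y)$ has either $|x-y|\ge G$ or $\varrho(y)\ge G$. The residual therefore has norm at most $2e^{-\sqrt G}\|g^0\|\le e^{-N^\sigma}$. ∎

### 2.5 The Main Lemma

From now on the scales $N,N_0,L$ are powers of $2$. Let $\ell(N)$ be the least power of $2$ that is at least $(\log_2N)^A$.

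We need one property of the unperturbed shifts $W^{(0)}n=(n\cdot\omega^{(0)},n\cdot k)$. There is $\gamma_1\in(0,1)$ such that, for $k\in DC$ and every unit vector $\xi=(\xi_0,\xi')\in\mathbb R\times\mathbb R^d$,
$$|n\cdot k|\le\tfrac\gamma2|n|\quad\Longrightarrow\quad|\xi\,\partial_k(W^{(0)}n)|\ge2\nu\gamma_1|n|.\tag{2.6}$$
Indeed, the $k_j$-component of $\xi\,\partial_k(W^{(0)}n)$ is $n_j(2\xi_0k_j+\xi')$. Choose $i$ with $|n_i|=|n|$. Since $|k_i|\ge\gamma$, the hypothesis forces $|n_j|\ge c|n|$ for some $j\ne i$. Since $|k_i-k_j|\ge\gamma$, one of the vectors $2\xi_0k_i+\xi'$, $2\xi_0k_j+\xi'$ has length at least $c$.

**Definition.** Let $Q\subset\mathcal K'$ be a cube of side at most $1$. A **model** of order $\ell$ on $Q$ is a pair of real polynomial maps $\tilde\omega(k),\tilde H(k)$ of degree at most $\ell$ such that:

- $\tilde H(k)$ is a symmetric convolution matrix whose kernel is supported in $\Lambda_\ell$;
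- on $Q$ we have $|\partial_k(\tilde\omega-\omega^{(0)})|\le\gamma_1$ and $\|\partial_k\tilde H\|\le1$.

A datum at $k\in Q$ **fits** the model if $|\omega-\tilde\omega(k)|+\|H-\tilde H(k)\|\le e^{-\ell^{1/5}}$.

**Main Lemma.** *Let $N_0$ be large. To each $N\ge N_0$ and each model $\mathfrak m$ of order $\ell(N)$ one can attach a semi-algebraic set $E(N,\mathfrak m)$, of measure at most $N^{-c_0/2}$, with the following property.*

*Let $k\in DC$ and $L\ge N_0$, and let $(\omega,H)$ be a datum at $k$ with $\|H\|\le N_0^{-2\nu}e^{-N_0^\sigma}$. Suppose that for each $N\in[N_0,L]$ the datum fits a model $\mathfrak m_N$ of order $\ell(N)$ with $k\notin E(N,\mathfrak m_N)$. Then for each such $N$ the estimate $({\rm LD}_N)$ holds, and*
$$Wn\ \text{ is }\ell(N)\text{-fair whenever }N/2<|n|\le N.\tag{2.7}$$

### 2.6 Semi-algebraic sets

A semi-algebraic set has *degree at most $B$* if it is a Boolean combination of sign conditions on $s$ polynomials of degree at most $s'$, with $ss'\le B$. We take $B\ge2$ and use three standard facts.

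- A set defined by a first-order formula in a bounded number of variables, from boundedly many sets of degree at most $B$, has degree at most $B^C$ [BPR, Theorem 14.16].
- A subset of $\mathbb R$ of degree at most $B$ is a union of at most $CB$ points and intervals.
- A semi-algebraic map on a subset of $\mathbb R^s$ is $C^1$ near every point of its domain outside a semi-algebraic set of dimension less than $s$ [BCR].

In this subsection $Q\subset\mathbb R^{d\nu}$ is a cube of side at most $1$, and $C$ depends only on the dimensions.

**Lemma 2.3.** *Let $\mathcal A\subset Q\times\mathbb R^s$ have degree at most $B$, and let $E$ be its projection to $Q$. There is a map $g:E\to\mathbb R^s$ with graph in $\mathcal A$ that is $C^1$ near almost every point of $E$ and has the following property. For each component with $|g_i|\le\rho$, and each $\lambda>0$,*
$$\operatorname{meas}\{k\in E:|\partial_kg_i|>\lambda\}\le B^C\rho/\lambda.$$

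*Proof.* From a nonempty semi-algebraic subset of $\mathbb R$, select a point of its leftmost component. Take the midpoint if this component is bounded, the point at distance $1$ from its endpoint if it is a half-line, and $0$ if it is $\mathbb R$. Applying this rule to one coordinate after another defines a map $g$ whose graph has degree at most $B^C$.

On each line parallel to an axis, the set where $g_i$ is $C^1$ with positive, or negative, derivative along that line consists of at most $B^C$ intervals. On each of them $g_i$ varies by at most $2\rho$. So $\int_E|\partial_kg_i|\le B^C\rho$, and Chebyshev's inequality applies. ∎

Consider sets $\Gamma$ of points $(k,z,y)\in\mathbb R^{d\nu}\times\mathbb R^m\times\mathbb R$. A **normal** to $\Gamma$ at a point $\mathbf p\in\Gamma$ is a covector $(\beta,\xi,\mu)$ with $|\xi|\le1$ and $|\mu|\le1$ whose value on $\mathbf p'-\mathbf p$ is $o(|\mathbf p'-\mathbf p|)$ as $\mathbf p'\to\mathbf p$ in $\Gamma$. This is a first-order condition. We call $\mathbf p$ **$s$-steep** if it has a normal with $|\beta|\ge s$.

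If $k\mapsto(k,z(k),y(k))$ is a $C^1$ map into $\Gamma$, then every normal at a point of its image satisfies
$$\beta+\xi\,\partial_kz+\mu\,\partial_ky=0.\tag{2.8}$$

**Lemma 2.4 (elimination of the phase).** *Let $\mathcal F_1,\dots,\mathcal F_{m+1}$ be finite families of such sets, all of degree at most $B$. Let $\rho,\eta>0$ and $1\le\lambda_1\le\dots\le\lambda_{m+1}$, and suppose*
$$s_l\ge2^{m+3}(m+1)!\;\lambda_1\cdots\lambda_{l-1}\qquad(1\le l\le m+1).$$
*There is a semi-algebraic set $E\subset Q$ with*
$$\operatorname{meas}E\le B^C\sum_{l=1}^{m+1}\#\mathcal F_1\cdots\#\mathcal F_l\,\Big(\frac\rho{\lambda_l}+\eta\Big)$$
*such that, for $k\in Q\setminus E$, there are no $|z|\le\rho$, $|y_l|\le\eta$ and $\Gamma_l\in\mathcal F_l$ for which $(k,z,y_l)$ is an $s_l$-steep point of $\Gamma_l$ for every $l\le m+1$.*

*Proof.* Fix $l$ and sets $\Gamma_i\in\mathcal F_i$, $i\le l$. Let $E(\Gamma_1,\dots,\Gamma_l)$ be the set of $k\in Q$ for which there exist $|z|\le\rho$, $|y_i|\le\eta$, and normals $(\beta_i,\xi_i,\mu_i)$ to $\Gamma_i$ at $(k,z,y_i)$, such that no $m\times d\nu$ matrix $X$ satisfies
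$$|X|\le\lambda_l,\qquad|\beta_i+\xi_iX|\le1\quad(i\le l).\tag{2.9}$$

Use Lemma 2.3 to select $z$, the $y_i$ and the normals as functions of $k$. If $|\partial_kz|\le\lambda_l$ and all $|\partial_ky_i|\le1$, then (2.8) shows that $X=\partial_kz$ solves (2.9). One of these bounds must therefore fail at almost every point, and
$$\operatorname{meas}E(\Gamma_1,\dots,\Gamma_l)\le B^C(\rho/\lambda_l+\eta).$$
Let $E$ be the union of all these sets.

Suppose that $k\notin E$ admits a configuration as in the statement, with normals satisfying $|\beta_l|\ge s_l$. For each $l$, let $X_l$ solve (2.9). Put $X_0=0$, $\lambda_0=0$ and $Y_l=X_l-X_{l-1}$. Then
$$|Y_l|\le2\lambda_l,\qquad|\xi_iY_l|\le2\ \ (i<l),\qquad|\xi_lY_l|\ge s_l-1-\lambda_{l-1}\ge s_l/2.$$
Let $v_l\in\mathbb R^m$ be the image under $Y_l$ of a unit vector chosen so that $|\xi_l\cdot v_l|=|\xi_lY_l|$. The $(m+1)\times(m+1)$ matrix $(\xi_i\cdot v_l)$ has rank at most $m$, so its determinant vanishes.

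In the expansion of this determinant, take a permutation other than the identity, and let $l$ be the last column that it moves. The entry used in column $l$ lies above the diagonal, so it has modulus at most $2$. The entry used in a column $j<l$ has modulus at most $2\lambda_j$.

All diagonal entries have modulus at least $1$. So the ratio of this term to the diagonal product is at most
$$2^{l+1}\lambda_1\cdots\lambda_{l-1}/s_l\le\frac1{2(m+1)!}.$$
The determinant is therefore nonzero, a contradiction. ∎

### 2.7 Shells without resonances

For a scale $N$, put
$$\ell=\ell(N),\qquad\eta=e^{-\ell^\tau},\qquad R=N^{c_0},\qquad r_l=R^{q^l}\quad(1\le l\le d+2).$$
The $l$-th **shell** is $\{r_l\le|n|\le r_l^{8\nu}\}$. All the shells lie in $\Lambda_{N^\sigma}$. As $N\to\infty$ we have $\ell=N^{o(1)}$, and $\eta$ decays faster than any power of $N$.

**Lemma C.** *Let $N$ be large and let $\mathfrak m$ be a model of order $\ell$ on $Q$. There is a semi-algebraic set $E(N,\mathfrak m)\subset Q$, of measure at most $R^{-1/2}$, with the following property. Let $k\in(Q\cap DC)\setminus E(N,\mathfrak m)$, and take a datum at $k$ that fits $\mathfrak m$ and satisfies $({\rm LD}_\ell)$. Then (2.7) holds. Moreover, for each $z$ with $|\theta|\le R^3$ and $|\phi|\le R$, there is a shell on which every $z+Wn$ is $\ell$-fair.*

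*Proof.* Define $\tilde W$ and $\tilde T(k,z)$ by (2.2), using the model. For a fitting datum and $|n|\le N$, on vectors supported in $\Lambda_\ell$,
$$T(z+Wn)-\tilde T(k,z+\tilde Wn)\ \text{ has norm at most }CNe^{-\ell^{1/5}}\le e^{-\ell^{1/6}},\tag{2.10}$$
both in $\ell^1$ and in $\ell^2$.

*Step 1: algebraic description.* Put
$$\Phi(k,z)=\sum_\pm\ \min_{\operatorname{supp}g\subset\Lambda_\ell}\Big(\|\tilde T(k,z)g-\mathbf 1_{0,\pm}\|_{\ell^2}^2+\ell^{-4\nu}e^{-2\ell^\sigma}\|g\|_{\ell^2}^2\Big).$$
By the normal equations and Cramer's rule, $\Phi-10\ell^{-4\nu}$ is the quotient of a polynomial $\mathcal P(k,z)$, of degree at most $\ell^C$, by a positive polynomial. For a fitting datum, (2.10) and the Cauchy–Schwarz inequality give
$$\begin{aligned}z\text{ is }\ell\text{-good}&\ \Longrightarrow\ \mathcal P(k,z)\le0,\\ \mathcal P(k,z+\tilde Wn)\le0&\ \Longrightarrow\ z+Wn\text{ is }\ell\text{-fair}.\end{aligned}\tag{2.11}$$

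Write $\mathcal P_i=\partial_\theta^i\mathcal P$ for $0\le i<\deg\mathcal P$. Let $\mathcal F(n)$ consist of the sets
$$\Gamma_{n,i}=\{(k,z,y):\mathcal P_i(k,z+\tilde Wn+(y,0))=0\}$$
and
$$\Gamma'_{n,i}=\{(k,z,y):y\text{ is an eigenvalue of }\tilde T_\ell(k,z+\tilde Wn)\text{ of multiplicity exactly }i\},\quad i\ge1.$$
Their number and their degrees are at most $\ell^C$, independently of $n$.

Let $E'$ be the set of $k\in Q$ for which there are $i$ and $|z|\le2\ell^6$ with
$$\mathcal P_i(k,z)=0,\qquad|\partial_k\mathcal P_i(k,z)|>R\,|\partial_z\mathcal P_i(k,z)|.$$
For each $i$, select $z=z(k)$ by Lemma 2.3. Differentiating $\mathcal P_i(k,z(k))=0$ gives $|\partial_kz|>R$ almost everywhere. Hence $\operatorname{meas}E'\le\ell^C/R$.

*Step 2: resonances are steep.* Let $k\in(Q\cap DC)\setminus E'$, and take a fitting datum satisfying $({\rm LD}_\ell)$. Suppose that $|\phi|\le R$, that $r_1\le|n|\le N$, and that $z+Wn$ is not $\ell$-fair. We claim that, for some $|y|\le\eta$, the point $(k,z,y)$ is an $|n|^{1/2}$-steep point of a member of $\mathcal F(n)$. Write $z+\tilde Wn=(\theta',\phi')$.

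Suppose first that $|\phi'|\le\ell^2$. Lemma B (a), (c) gives $|\theta'|\le\ell^6+1$. By (2.11), $\mathcal P(k,\theta',\phi')>0$. By (2.11) and $({\rm LD}_\ell)$, the polynomial $\mathcal P(k,\cdot,\phi')$ is positive only on a set of measure at most $\eta$. So it has a zero $\theta'+y$ with $|y|\le\eta$, and this is a simple zero of some $\mathcal P_i(k,\cdot,\phi')$.

The gradient of the defining equation gives the following normal to $\Gamma_{n,i}$:
$$(\beta,\xi,\mu)=|\partial_z\mathcal P_i|^{-1}\big(\partial_k\mathcal P_i+\partial_z\mathcal P_i\,\partial_k(\tilde Wn),\ \partial_z\mathcal P_i,\ \partial_\theta\mathcal P_i\big).$$
Since $|n\cdot k|\le R+\ell^2\le\gamma|n|/2$, inequality (2.6) applies. Together with the definition of a model and $k\notin E'$, it gives $|\beta|\ge\gamma_1|n|-R\ge|n|^{1/2}$.

Suppose next that $|\phi'|>\ell^2$. By Lemma B (c) and (2.10), the matrix $\tilde T_\ell(k,z+\tilde Wn)$ has an eigenvalue $y$ with $|y|\le\eta$. Let $i$ be its multiplicity and $\Pi$ its spectral projection.

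The mean $\bar y(k,z)$ of the $i$ eigenvalues near $y$ is smooth near this point. Its differential there is $i^{-1}\operatorname{tr}(\Pi\,d\tilde T_\ell)$, and $y=\bar y$ on $\Gamma'_{n,i}$ nearby. Thus $(\partial_k\bar y,\partial_z\bar y,-1)$, suitably scaled, is a normal. Also $|\partial_z\bar y|\le C|\phi'|$.

Choose $j$ with $|n_j|=|n|$, and a coordinate $h$ with $|\phi'_h|\ge|\phi'|/\sqrt d$. The derivative of $\tilde T_\ell(k,z+\tilde Wn)$ with respect to the $h$-th coordinate of $k_j$ is
$$\operatorname{diag}_{(n',\pm),\ n'\in\Lambda_\ell}\big(-2(n_j+n'_j)(\phi'+n'\cdot k)_h\big)+O(|n|).$$
Because $|n|\ge2\ell$ and $|\phi'|>\ell^2$, this matrix is definite, with all eigenvalues of modulus at least $c|n||\phi'|$. Therefore $|\partial_k\bar y|\ge c|n||\phi'|$. Dividing the covector by $C|\phi'|$ proves the claim.

*Step 3: excision.* Apply Lemma 2.4 with $m=d+1$, $B=\ell^C$, $\rho=2R^3$ and
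$$\mathcal F_l=\bigcup_{n\text{ in the }l\text{-th shell}}\mathcal F(n),\qquad s_l=r_l^{1/2},\qquad\lambda_l=r_l^{11\nu^2}.$$
For $l\ge2$ we have $\lambda_1\cdots\lambda_{l-1}\le r_{l-1}^{12\nu^2}$ and $s_l=r_{l-1}^{15\nu^2}$. So the hypothesis of Lemma 2.4 holds for large $N$.

Moreover $\#\mathcal F_l\le r_l^{9\nu^2}$, and hence $\#\mathcal F_1\cdots\#\mathcal F_l\le r_l^{10\nu^2}$. The resulting set $E''$ has measure at most
$$\ell^C(R^3/r_1+N^C\eta)\le1/R.$$
If every shell contained an $n$ for which $z+Wn$ is not $\ell$-fair, Step 2 would produce a configuration that is excluded for $k\notin E'\cup E''$. This proves the assertion about shells.

Finally, for $N/2<|n|\le N$ and $\Gamma\in\mathcal F(n)$, consider the set of $k\in Q$ such that $(k,0,y)$ is a $2$-steep point of $\Gamma$ for some $|y|\le\eta$. By (2.8), a selection $y(k)$ satisfies $|\partial_ky|\ge2$ almost everywhere. So this set has measure at most $\ell^C\eta$.

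The union $E'''$ of these sets has measure at most $1/R$. Step 2 with $z=0$ gives (2.7) for $k\notin E'\cup E'''$. Take $E(N,\mathfrak m)=E'\cup E''\cup E'''$. ∎

### 2.8 Proof of the Main Lemma

We use Cartan's estimate in the following form [L, Chap. I, Theorem 11]. If $\mathcal D$ is holomorphic on $|\zeta|\le10\rho$, with $\mathcal D(0)=1$ and $|\mathcal D|\le e^Y$, then for $t>0$
$$\operatorname{meas}\{\zeta\in[-\rho,\rho]:|\mathcal D(\zeta)|<e^{-t}\}\le C\rho\,e^{-t/Y}.\tag{2.12}$$

We argue by induction on $N$. Put $\ell=\ell(N)$ and $\ell'=\ell^A$. For $N_0$ large, both scales lie in $[N_*,N)$. So $({\rm LD}_\ell)$ and $({\rm LD}_{\ell'})$ hold, by Lemma A or by induction. Lemma C then gives (2.7) and the shells. It remains to prove $({\rm LD}_N)$. Fix $\phi$.

*Large phases.* Apply Lemma B at the scale $R^{1/2}$. If $|\phi|>R$, it shows that $(\theta,\phi)$ is $N$-good outside a set of $\theta$ of measure $\exp(-R^{\sigma/2}/3)\le e^{-N^\tau}$. If $|\phi|\le R$, it shows that all $(\theta,\phi)$ with $|\theta|>R^3$ are $N$-good.

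*Bounded phases.* Let $|\phi|\le R$ and $\rho=e^{-\ell}$. Divide $[-R^3,R^3]$ into intervals of length between $\rho/2$ and $\rho$. Since $(2N+1)^\nu e^{-\ell'^\tau}<\rho/2$, each interval contains a point $\theta_1$ such that, with $z_1=(\theta_1,\phi)$, every $z_1+Wn$ with $|n|\le N$ is $\ell'$-good.

By Lemma C, $z_1+Wn$ is also $\ell$-fair on some shell $r\le|n|\le\bar r$, where $\bar r=r^{8\nu}$. Call $\{|n|<r\}$ the core. Let $w$ be the weight of Lemma 2.2 for the scale $\ell'$, with $\alpha=1$ and $\alpha'=1/2$.

Form the matrix $P=P_c+P_s$ whose columns $g_x$, for $x$ over $\Lambda_{\bar r}$, are the approximate solutions at $z_1$. The core columns make up $P_c$ and are taken at scale $\ell'$. The shell columns make up $P_s$ and are taken at scale $\ell$. By Lemma 2.2,
$$\|T(z_1)P-I\|_w\le\tfrac15,\qquad\|P_c\|_w\le2e^{2\ell'^\sigma},\qquad\|P_s\|_w\le2e^{2\ell^\sigma}.\tag{2.13}$$

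Let $\Pi$ be the restriction to $\Lambda_{\bar r}$, and let $\mathfrak s=\partial_\theta T=\operatorname{diag}(\pm1)$. For complex $\zeta$ with $|\zeta|\le10\rho$, the square matrix
$$\mathcal A_0(\zeta)=\Pi T(z_1)P+\zeta\,\Pi\mathfrak sP_s$$
satisfies $\|\mathcal A_0-I\|_w\le1/2$. Hence
$$\mathcal A(\zeta):=\Pi T(\theta_1+\zeta,\phi)P=\mathcal A_0(I+\mathcal B),\qquad\mathcal B(\zeta)=\zeta\,\mathcal A_0^{-1}\Pi\mathfrak sP_c.$$

The matrix $\mathcal B$ is holomorphic in $\zeta$, vanishes at $\zeta=0$, and satisfies $1+\|\mathcal B\|_w\le e^{\ell'}$. Only its core columns are nonzero, and there are $m\le Cr^\nu$ of these. Let $\Pi_c$ be the restriction to the core, and put $\mathcal B_c=\Pi_c\mathcal B\Pi_c$ and $\mathcal D=\det(I+\mathcal B_c)$.

Conjugate by the weight and apply Hadamard's inequality. This gives
$$|\mathcal D|\le e^{m\ell'},\qquad\|(I+\mathcal B_c)^{-1}\|_w\le me^{m\ell'}/|\mathcal D|.$$
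Take $t=r^{2\nu}$. By (2.12), $|\mathcal D(\zeta)|\ge e^{-t}$ on $[-\rho,\rho]$ outside a set of measure $C\rho\exp(-R^{1/2})$. For such $\zeta$, the identity
$$(I+\mathcal B)^{-1}=I-\mathcal B(I+\mathcal B_c)^{-1}\Pi_c$$
gives $\|\mathcal A(\zeta)^{-1}\|_w\le e^{2t}$.

Put $g=P\mathcal A(\zeta)^{-1}\mathbf 1_{0,\pm}$ and $T=T(\theta_1+\zeta,\phi)$. Then $g$ is supported in $\Lambda_{\bar r+\ell'}\subset\Lambda_N$, and $\Pi Tg=\mathbf 1_{0,\pm}$. By (2.13),
$$\|g\|_w+\|Tg\|_w\le e^{3t}\le e^{N^\sigma}.$$
Outside $\Lambda_{\bar r}$ we have $w\ge\bar r^{1/2}/2=r^{4\nu}/2$. Therefore
$$\|Tg-\mathbf 1_{0,\pm}\|\le\exp(3r^{2\nu}-r^{4\nu}/2)\le N^{-2\nu},$$
and $(\theta_1+\zeta,\phi)$ is $N$-good.

Summing over the intervals, the exceptional $\theta$ have measure at most $CR^3\exp(-R^{1/2})\le e^{-N^\tau}$. This proves $({\rm LD}_N)$ and the Main Lemma. ∎

## 3. Nonlinear analysis – proof of the Theorem

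The constants are chosen in the order $\gamma$, $N_0$, $\delta_0$. They may now also depend on $f$ and $a_*$. For $X=(u,M,\omega)$, write $\|X\|_w=\|u\|_w+|M|+|\omega|$.

For complex $k$, the expressions $|k_j|^2$ and $|n\cdot k|^2$ denote sums of squares. With this convention $F$ is holomorphic in all its arguments.

### 3.1 The induction hypothesis

For $L=2^j\geq 2$, put $\rho_L=2^{-j^{A+1}}$ and partition $\mathcal K'$ into half-open cubes of side $\rho_L$. For such a cube $Q$, let $Q^*$ be the complex polydisc of radius $10\rho_L$ with the same center. Since $\rho_{2L}\le\rho_L/4$, the polydisc of a subcube lies in the concentric polydisc $\frac12Q^*$ of half the radius.

Set $\alpha_{N_0}=2$ and $\alpha_{2L}=\alpha_L-2\ell(L)^{-1/4}$. Since $A\ge8$, all $\alpha_L$ are at least $1$ when $N_0$ is large.

We have $F(X^{(0)})=-\mathcal N(u^{(0)})=O(\delta^{2p})$. So we may fix $\delta_*=C(N_0)\delta^{2p}$, with $C(N_0)\ge1$, such that $\|F(X^{(0)})\|_{[2]}\le\delta_*\exp(-N_0^{1/4})$. We take $\delta$ so small that $\delta_*$ is small in terms of $N_0$.

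For $L\le N_0$, let $\mathcal Q_L$ consist of all the cubes, and let $X_L=X^{(0)}$. For $L\ge N_0$ we construct a family $\mathcal Q_L$ of cubes of side $\rho_L$, each contained in a member of $\mathcal Q_{L/2}$, such that the following hold for each $Q\in\mathcal Q_L$.

- **(Hi)** On $Q^*$ there is a holomorphic map $X_L=(u_L,M_L,\omega_L)$, real for real $k$, with $\operatorname{supp}u_L\subset\Lambda_L$ and $u_L=u^{(0)}$ on $\mathcal S$.
- **(Hii)** $\|X_L-X_{L/2}\|_{[\alpha_L]}\le\delta_*\exp(-L^{1/4}/2)$ on $Q^*$.
- **(Hiii)** $\|F(X_L)\|_{[\alpha_L]}\le\delta_*\exp(-L^{1/4})$ on $Q^*$.

We also require:

- **(Hiv)** The cubes of $\mathcal Q_L$ cover $DC\setminus\bigcup_{N_0\le N<L}E_N$, where the sets $E_N$ are defined in sect. 3.2.

These statements hold for $L=N_0$. Assume them up to $L$, and put $H_L=H(u_L,M_L)$. Summing (Hii) gives, on $Q^*$,
$$\|X_L-X^{(0)}\|_{[\alpha_L]}+\|H_L\|_{[\alpha_L]}+\big\||n|\,(u_L-u^{(0)})\big\|_{[\alpha_L]}\le C\delta_*.\tag{3.1}$$
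The series $\sum_L\rho_L^{-1}\exp(-L^{1/4}/2)$ converges. Cauchy's estimates for the increments therefore give, on $\frac12Q^*$,
$$\|\partial_k(X_L-X^{(0)})\|_{[\alpha_L]}+\|\partial_kH_L\|_{[\alpha_L]}\le C\delta_*.\tag{3.2}$$
The same bounds hold at the earlier scales.

### 3.2 The new set of good cubes

Let $N_0\le N\le L$ and $\ell=\ell(N)<N$. For each $Q\in\mathcal Q_\ell$, take the Taylor polynomials of degree $\ell$ of $\omega_\ell$ and $H_\ell$ at the center of $Q$, and truncate the kernel to $\Lambda_\ell$.

On $Q$, the Taylor remainders are $O(10^{-\ell})$ and their derivatives are $O(10^{-\ell}/\rho_\ell)$. The truncation costs $O(e^{-\ell^{1/2}})$. By (3.2), we obtain a model $\mathfrak m_Q$ of order $\ell$.

By (Hii), for real $k$ in a cube of $\mathcal Q_L$ contained in $Q$, the datum $(\omega_L(k),H_L(k))$ differs from the model by at most $C\exp(-\ell^{1/4}/2)$. Hence it fits $\mathfrak m_Q$.

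Define
$$E_N=\bigcup_{Q\in\mathcal Q_{\ell(N)}}E(N,\mathfrak m_Q).$$
This set does not depend on $L$. The number of cubes in the union is at most $C\rho_{\ell(N)}^{-d\nu}=N^{o(1)}$, so
$$\operatorname{meas}E_N\le N^{-c_0/4}.\tag{3.3}$$

Let $\mathcal Q_{2L}$ consist of the cubes of side $\rho_{2L}$ that lie in a member of $\mathcal Q_L$ and meet $DC\setminus\bigcup_{N_0\le N\le L}E_N$. Then (Hiv) holds at the scale $2L$.

Fix $Q'\in\mathcal Q_{2L}$ and a point $k^0$ of $Q'$ in this set. The Main Lemma applies to the datum $(\omega_L(k^0),H_L(k^0))$. It gives (2.7) for all $N\in[N_0,L]$.

### 3.3 The general step

Put $\ell=\ell(L)$ and $\alpha'=\alpha_L-\ell^{-1/4}$, and let $w$ be the weight of Lemma 2.2 for these values. The linearization of $F$ at $X_L(k)$ is
$$\mathcal L(k)(h,\dot M,\dot\omega)(n)=(\partial_uF\,h)(n)+(\dot M+n\cdot\dot\omega)u_L(n),\qquad h|_{\mathcal S}=0.$$
Let $\Pi_L$ be the restriction to $\Lambda_L$.

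**Lemma 3.1.** *There is a real matrix $P$, independent of $k$, that maps vectors on $\Lambda_L$ to triples $(h,\dot M,\dot\omega)$ with $h|_{\mathcal S}=0$ and $\operatorname{supp}h\subset\Lambda_{2L}$, and satisfies*
$$\|P\|_w\le e^\ell,\qquad\|\Pi_L\mathcal L(k)P-I\|_w\le1/2\quad\text{on }Q'^*.$$

*Proof.* We first work at $k^0$. For each $n\in\Lambda_L$ we construct a column $P\mathbf 1_n$, of norm at most $e^\ell e^{w(n)}$, such that
$$\|\mathcal L(k^0)P\mathbf 1_n-\mathbf 1_n\|_w\le\tfrac15e^{w(n)}.\tag{3.4}$$

*Case $n\in\mathcal S$.* Take $h=0$. Choose $(\dot M,\dot\omega)$ so that the affine function $n'\mapsto\dot M+n'\cdot\dot\omega$ equals $1/u^{(0)}(n)$ at $n$ and vanishes at the other points of $\mathcal S$. The column has norm at most $C/a_*$. By (3.1), its residual has norm at most $C\delta_*/a_*$.

*Case $n\notin\mathcal S$, $|n|\le N_0$.* By (D2) and (3.1), $|D_+(Wn)|\ge\gamma N_0^{-\kappa}/2$. The vector $g=\mathbf 1_{n,+}/D_+(Wn)$ satisfies (2.5) with $z=0$, since $N_0$ is large and $\delta_*$ is small.

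*Case $N_0<|n|\le L$.* Choose $N$ with $N/2<|n|\le N$. By (2.7), there is a vector $g$ for the site $(n,+)$ that is supported in $n+\Lambda_{\ell(N)}$. Since $\ell(N)\le\ell$, it satisfies (2.5) with $z=0$.

In the last two cases, take the column $(g_++\check g_-,0,0)$. Its first component vanishes on $\mathcal S$ and is supported in $\Lambda_{2L}$. Inequality (3.4) follows from (2.3) and (2.5).

Now let $k\in Q'^*$. By (3.2),
$$\|(\mathcal L(k)-\mathcal L(k^0))P\|_w\le CL^2\rho_{2L}e^\ell.$$
This is at most $1/5$, because $\ell\le2(\log_2L)^A$ while $\rho_{2L}\le2^{-(\log_2L)^{A+1}}$. ∎

**Lemma 3.2.** *On $Q'^*$, the map*
$$X_{2L}=X_L+\Delta X,\qquad\Delta X=-P\,(\Pi_L\mathcal LP)^{-1}\Pi_LF(X_L),$$
*satisfies* (Hi)–(Hiii) *at the scale $2L$.*

*Proof.* Property (Hi) follows from Lemma 3.1 and the Neumann series. By Lemmas 2.2 and 3.1,
$$\|\Delta X\|_{[\alpha']}\le2e^{11\ell}\,\delta_*\exp(-L^{1/4}).\tag{3.5}$$
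Since $\ell=L^{o(1)}$ and $2^{1/4}<2$, this proves (Hii).

By construction, $F(X_L)+\mathcal L\Delta X$ vanishes on $\Lambda_L$. Its $[\alpha']$-norm is at most $CL^2e^{11\ell}\delta_*\exp(-L^{1/4})$. Passing from $\alpha'$ to $\alpha_{2L}=\alpha'-\ell^{-1/4}$ therefore gains a factor $\exp(-\ell^{-1/4}L^{1/2})$.

The Taylor remainder of $F$ has norm at most $CL\|\Delta X\|_{[\alpha']}^2$. Hence
$$\|F(X_{2L})\|_{[\alpha_{2L}]}\le CL^2e^{22\ell}\delta_*\Big(e^{-L^{1/4}-\ell^{-1/4}L^{1/2}}+e^{-2L^{1/4}}\Big)\le\delta_*e^{-(2L)^{1/4}}.$$
This is (Hiii), and the induction is complete. ∎

### 3.4 Proof of the Theorem

*Existence.* From $DC\setminus\bigcup_{N\ge N_0}E_N$ remove, for each $L\ge N_0$, the points within $\rho_L/L$ of the boundary of a cube of the $L$-th partition. Call the remaining set $\mathcal G'$. By (2.4) and (3.3),
$$\operatorname{meas}(\mathcal K'\setminus\mathcal G')\le C\gamma^c+CN_0^{-c_0/4}.$$
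The right side is as small as we wish, if $\gamma$ is small and then $N_0$ is large.

For $k\in\mathcal G'$, (Hiv) shows that $X_L(k)$ is defined for all $L$. By (Hii) and (Hiii), it converges to a real solution $X=(u,M,\omega)$ of (2.1). This solution satisfies $u=u^{(0)}$ on $\mathcal S$ and
$$\|X-X^{(0)}\|_{[1]}\le C\delta_*.\tag{3.6}$$

*Dependence on $k$.* Let $k,\tilde k\in\mathcal G'$. If they lie in the same cube of the $L$-th partition, apply Cauchy's estimate to $X_L-X_{L/2}$. If not, then $|k-\tilde k|\ge\rho_L/L$, and we apply (Hii) directly. In both cases, the values of $X_L-X_{L/2}$ at $k$ and $\tilde k$ differ by at most
$$C\delta_*L\rho_L^{-1}\exp(-L^{1/4}/2)\,|k-\tilde k|.$$
Summing over $L$ shows that $M$ and $\omega-\omega^{(0)}$ have Lipschitz constants at most $C\delta_*$ on $\mathcal G'$. We extend them to $\mathcal K'$ with the same bounds, up to a constant factor.

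*Return to the original variables.* Let now $k\in\mathcal K$, and put $k'=(k_j-k_b)_{j\le\nu}$. We chose $K$ so that $k'\in\mathcal K'$. The Galilean transformation of sect. 2.1 gives a solution (A), with $\mathfrak a(n)=\delta u(n_1,\dots,n_\nu)$ and
$$\Omega_b=|k_b|^2+M(k'),\qquad\Omega_j=|k_j|^2+M(k')+(\omega_j-\omega_j^{(0)})(k')\quad(j\le\nu).$$
This proves (1.3). Since $\delta_*=C(N_0)\delta^{2p}$, estimate (3.6) gives (1.4). The decay of the coefficients makes the solution smooth.

*Rational independence.* Fix $k'\in\mathcal G'$ and $n\in\mathbb Z^b\setminus\{0\}$. As a function of $k_b$,
$$n\cdot\Omega=\Big(\sum_{j\le b}n_j\Big)|k_b|^2+2k_b\cdot\sum_{j\le\nu}n_jk'_j+\text{const}.$$
By (D1), this polynomial is not constant. So $\Omega$ is rationally independent for almost every $k_b$. The wave vectors are rationally independent for almost every $k$.

Remove these two null sets from $\{k\in\mathcal K:k'\in\mathcal G'\}$. By Fubini's theorem and inner regularity, the remaining set has a compact subset $\mathcal G$ satisfying (1.2). ∎
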